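\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newenvironment{remark}{\begin{rem}}{\hfill$\triangle$\end{rem}}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\mf}{\mathfrak}
\newcommand{\cH}{\mathcal H}
\newcommand{\sH}{\mathscr H}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}

\title[Irregular blocks and the universal connection]{Irregular WZNW conformal blocks and the universal connection: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
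Felder and Rembado showed that genus-zero irregular covacua are coinvariants of finite modules, that they form a flat vector bundle, and that the connection comes from a universal flat one.
We obtain all three statements from one construction, by allowing arbitrary modules for the truncated current algebra.
The universal statement is then the case of the regular representation, and no Yang--Baxter identity has to be checked.
Finite-dimensionality follows without assuming that one of the modules is tame.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction and main results}

The Knizhnik--Zamolodchikov connection (KZ)~\cite{KZ} is flat for a structural reason: it is the quotient of a connection whose coefficients are constant and act on different tensor factors.
This note shows that the same reason accounts for the flatness of its universal irregular version.

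That version is due to Felder and Rembado~\cite{FR}, who added a term at infinity to a connection of Reshetikhin~\cite{Res}.
Let $\g$ be a complex simple Lie algebra with dual Coxeter number $h^\vee$, and let $(X_a)_a$ be an orthonormal basis for its normalised invariant form.
For $p\geq1$ put
\[
\g_p=\g[[z]]/z^p\g[[z]],\qquad J'=\{1,\dots,n\},\qquad J=J'\cup\{\infty\},\qquad A=U(\g_p)^{\otimes J}.
\]
Write $\Omega_{ml}=\sum_aX_az^m\otimes X_az^l$, and indicate tensor slots by superscripts.
For a level $\kappa\neq-h^\vee$ set $\hbar=(\kappa+h^\vee)^{-1}$.
The \emph{universal connection} lives on the trivial bundle with fibre $A$ over the configuration space $\Conf_n(\C)$.
It is $\nabla_p=\dd-\sum_{i\in J'}H_i\,\dd t_i$, where
\begin{equation}\label{eq:H}
H_i=\hbar\sum_{m,l=0}^{p-1}\binom{m+l}{l}\Biggl(t_i^l\,\Omega^{(i\infty)}_{m,m+l+1}-\sum_{j\in J'\setminus\{i\}}\frac{(-1)^m\,\Omega^{(ij)}_{ml}}{(t_i-t_j)^{m+l+1}}\Biggr).
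\end{equation}
Both $H_i$ and the diagonal copy of $\g$ act on $A$ by left multiplication.

\begin{theorem}\label{thm:main}
Let $M_j$, $j\in J$, be arbitrary $\g_p$-modules, with tensor product $\cH$.
Let $\sH$ be the family of covacua of the induced affine modules of level $\kappa$, placed at $t_1,\dots,t_n,\infty$.
\begin{enumerate}
\item The family $\sH$ is canonically the trivial bundle with fibre $\cH/\g\cH$.
The fibre is finite-dimensional if the $M_j$ are singular modules, tame or not.
\item If $\kappa\neq-h^\vee$, the Sugawara operator $L_{-1}$ defines a flat connection on $\sH$.
In the above trivialisation it is given by the action of $\nabla_p$.
\item The connection $\nabla_p$ is itself flat.
It commutes with $\g$, and so descends to $A/\g A$.
\end{enumerate}
\end{theorem}

This contains the main result of~\cite{FR}.
For singular modules, (1) gives Thm.~2 of op.~cit., where finite-dimensionality is stated when one module is tame, and (2) gives the flat bundle of \S~9.
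Part (3) is Thm.~3.
(Two conventions of op.~cit.\ are discussed in Rmks.~\ref{rem:dual} and~\ref{rem:sign}.)

In~\cite{FR} flatness is proved twice.
On covacua it comes from the Sugawara construction.
For $\nabla_p$ it is verified anew: one checks that the connection form is closed, derives the classical Yang--Baxter equation from the Drinfeld--Kohno and Arnold relations by a generating function, and treats infinity by a second generating function and a second identity.
Here that verification is not needed.
We take $M_j=U(\g_p)$ in (2), and observe that the curvature lies in a subalgebra of $A$ which injects into $A/\g A$.
Part (1) also becomes shorter.
A single application of the Poincar\'e--Birkhoff--Witt theorem (PBW) replaces the separate study of an image and a kernel, and no reduction along an auxiliary tame module occurs.

\vspace{5pt}

The tools are not new, and our contribution is their arrangement.
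The connection on covacua goes back to~\cite{KZ,TUY}, and we construct it as~\cite{FR} does.
Coinvariants of induced modules were used by Feigin--Frenkel--Reshetikhin~\cite{FFR}, and in the irregular case by Feigin--Frenkel--Toledano Laredo~\cite[\S~2]{FFT} and Vicedo--Young~\cite[\S~2]{VY}.
These papers are the closest to ours.
From them we take the computation of coinvariants, the use of the regular representation, and the subalgebra without constant terms at infinity.
They obtain commuting Gaudin Hamiltonians at the critical level, from singular vectors in a vacuum module placed at an extra point.
Away from the critical level we can do without that module, and get the whole zero-curvature equation at once.

Later work goes in other directions.
The bundles are extended to nongeneric singularity modules in~\cite[\S~17]{CFRW}.
Flat connections along irregular times, which we do not consider, are constructed in~\cite{GMR} and~\cite{Sun}; the latter also uses the affine module induced from $U(\g_p)$.

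\section*{Layout of the paper}

In \S~\ref{sec:setup} we recall the modules and the operator $L_{-1}$.
The three parts of Thm.~\ref{thm:main} are proved in \S\S~\ref{sec:blocks}, \ref{sec:flat} and~\ref{sec:universal}, respectively.

Appendix~\ref{app:sugawara} proves the textbook commutation rule for $L_{-1}$, so that we rely only on PBW and the residue theorem.
It also completes the proof of the local properties listed in~\cite[Thm.~1]{FR}.
Appendix~\ref{app:residues} is optional: it gives readers who want only (3) a direct argument without affine modules.

Unadorned tensor products are over $\C$.

\section{Setup}\label{sec:setup}

Denote the invariant form of $\g$ by $(\cdot\mid\cdot)$.
For $Y\in\g$ one has
\begin{equation}\label{eq:casimir}
\sum_a\bigl([Y,X_a]\otimes X_a+X_a\otimes[Y,X_a]\bigr)=0,\qquad
\sum_a\bigl[X_a,[X_a,Y]\bigr]=2h^\vee Y.
\end{equation}
The affine Lie algebra is $\wh\g=\g((z))\oplus\C K$, with $K$ central and
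\[
[Xz^k,Yz^l]=[X,Y]z^{k+l}+k\,\delta_{k+l,0}(X\mid Y)K.
\]

\subsection{Induced modules}

Given a $\g_p$-module $M$, let $K$ act on it by $\kappa$, and set
\[
\wh M=U(\wh\g)\otimes_{U(\g[[z]]\oplus\C K)}M\simeq U\bigl(z^{-1}\g[z^{-1}]\bigr)\otimes M.
\]
The isomorphism is PBW.
The module $\wh M$ is smooth.
Indeed, if $v\in M$ and $k_1,\dots,k_s\geq1$, induction on $s$ shows that $z^N\g[[z]]$ kills $Y_1z^{-k_1}\cdots Y_sz^{-k_s}v$ for $N\geq p+k_1+\dots+k_s$.

Choose a triangular decomposition $\g=\mf n^-\oplus\mf h\oplus\mf n^+$.
The \emph{finite singular module} $W$ of depth $p$ is the $\g_p$-module induced from a line $\C w$, on which $\mf n^+_p$ acts by zero and $\mf h z^k$ acts by a given $\lambda_k\in\mf h^*$, for $0\leq k<p$.
It is \emph{tame} if $p=1$.
By induction in stages, $\wh W$ is the affine singular module of~\cite{FR}.
A module of smaller depth is also a $\g_p$-module, so one $p$ serves for all marked points.

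By PBW one has $W\simeq U(\mf n^-_p)$, and ordered monomials applied to $w$ give bases of $W$ and $\wh W$ made of $\mf h$-weight vectors.
In $W$ each factor lowers the weight by a positive root.
Hence $W$ has highest weight $\lambda_0$ and finite-dimensional weight spaces.
For the same reason, any finite tensor product of such modules has finite-dimensional weight spaces.

\subsection{The Segal--Sugawara operator}

If $\kappa\neq-h^\vee$, smoothness lets us define on $\wh M$ the operator
\begin{equation}\label{eq:L}
L_{-1}=\hbar\sum_{m\geq0}\sum_aX_az^{-m-1}\cdot X_az^m.
\end{equation}

\begin{lemma}[{cf.~\cite[\S~12.8]{Kac}}]\label{lem:sugawara}
One has $[L_{-1},F]=-\partial_zF$ on $\wh M$, for all $F\in\g((z))$.
\end{lemma}

\begin{proof}
See \S~\ref{app:commutator}.
\end{proof}

\section{Irregular blocks in terms of finite modules}\label{sec:blocks}

Let $R=\C[t_i,(t_i-t_j)^{-1}]$ be the ring of regular functions on $\Conf_n(\C)$, and let $x$ be the coordinate on the sphere.
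Consider the $R$-Lie algebra
\[
\mf a=\g\otimes R\bigl[x,(x-t_1)^{-1},\dots,(x-t_n)^{-1}\bigr].
\]
For $f\in\mf a$ denote by $\tau_jf\in\g\otimes R((z))$ the Laurent expansion at the $j$-th point: substitute $x=t_j+z$ if $j\in J'$, and $x=z^{-1}$ if $j=\infty$.
Put $\wh\cH=\bigotimes_{j\in J}\wh M_j$.
The operators
\[
\tau(f)=\sum_{j\in J}(\tau_jf)^{(j)}
\]
make $R\otimes\wh\cH$ an $\mf a$-module, because the central terms cancel by the residue theorem.
The family of \emph{covacua} is the $R$-module of coinvariants
\[
\sH=(R\otimes\wh\cH)\big/\tau(\mf a)(R\otimes\wh\cH).
\]
Quotients commute with specialisation, so the fibre of $\sH$ at a configuration is the space of covacua for those marked points.

\begin{proposition}\label{prop:induced}
The following map of $\mf a$-modules is bijective:
\[
U_R(\mf a)\otimes_{U(\g)}\cH\longrightarrow R\otimes\wh\cH,\qquad u\otimes v\longmapsto\tau(u)v.
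\]
\end{proposition}

\begin{proof}
Let $\mf q=\bigoplus_{j\in J}z^{-1}\g[z^{-1}]$, and filter $\wh\cH\simeq U(\mf q)\otimes\cH$ by the number of factors from $\mf q$.
Nonnegative modes preserve the filtration, as one sees by commuting them to the right: a commutator replaces two modes by one mode plus a scalar.

List the functions $X_a(x-t_i)^{-k}$ and $X_ax^k$, with $k\geq1$, as $f_1,f_2,\dots$
By partial fractions they form an $R$-basis of $\mf a$ together with the constants $X_a$.
Their polar parts $e_1,e_2,\dots$ form a basis of $\mf q$, and $\tau(f_\nu)-e_\nu$ involves only nonnegative modes.
Therefore
\[
f_{\nu_1}\cdots f_{\nu_s}\otimes v\longmapsto e_{\nu_1}\cdots e_{\nu_s}v+(\text{terms with fewer than $s$ factors}).
\]
Take $\nu_1\leq\dots\leq\nu_s$, and let $v$ run over a basis of $\cH$.
By PBW the two families of monomials are $R$-bases of the two sides, and the map is unitriangular in these bases.
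\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}~(1)]
Applying $R\otimes_{U_R(\mf a)}(-)$ to Prop.~\ref{prop:induced} shows that the inclusion $\cH\subseteq\wh\cH$ induces an isomorphism
\begin{equation}\label{eq:iso}
R\otimes(\cH/\g\cH)\simeq\sH.
\end{equation}
Vectors of nonzero weight lie in $\mf h\cH$.
So for singular modules $\cH/\g\cH$ is a quotient of the zero weight space of $\cH$, which is finite-dimensional.
\end{proof}

\begin{remark}\label{rem:dual}
The choice of coordinates loses no generality.
A M\"obius transformation sends any marked point to infinity, and a change of local coordinate only twists $M_j$ by an automorphism of $\g_p$ which fixes $\g$.

In the variant of~\cite[\S~8]{FR} one slot carries a dual finite module $W'_\theta$.
This is a $\g_p$-module, so Thm.~\ref{thm:main} applies to it, with the affine module induced from $W'_\theta$ at level $\kappa$.
This is how we read that variant.
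On the restricted dual of $\wh W$, as literally defined in \S~4 of op.~cit., $K$ acts by $-\kappa$, and the central terms above would not cancel in general.
\end{remark}

\section{Flat connections}\label{sec:flat}

From now on $\kappa\neq-h^\vee$.
For $i\in J'$ write $\partial_i=\partial/\partial t_i$ and $f_{iam}=X_a(x-t_i)^{-m-1}\in\mf a$.
For $j\in J'\setminus\{i\}$ the binomial series gives
\[
\tau_jf_{iam}=-\sum_{l\geq0}\binom{m+l}{l}\frac{(-1)^mX_az^l}{(t_i-t_j)^{m+l+1}},\qquad
\tau_\infty f_{iam}=\sum_{l\geq0}\binom{m+l}{l}t_i^lX_az^{m+l+1}.
\]
Thus~\eqref{eq:H} is the expanded form of
\begin{equation}\label{eq:H2}
H_i=\hbar\sum_{j\in J\setminus\{i\}}\sum_{m=0}^{p-1}\sum_a(\tau_jf_{iam})^{(j)}(X_az^m)^{(i)}.
\end{equation}

\begin{proof}[Proof of Thm.~\ref{thm:main}~(2)]
Consider on $R\otimes\wh\cH$ the operators
\[
D_i=\partial_i+L_{-1}^{(i)},\qquad i\in J'.
\]
They commute, since the $L_{-1}^{(i)}$ are constant and act on different slots.
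The chain rule gives $\partial_i(\tau_jf)=\tau_j(\partial_if)+\delta_{ij}\,\partial_z(\tau_if)$.
By Lem.~\ref{lem:sugawara} the commutator with $L_{-1}^{(i)}$ cancels the last term, whence
\[
[D_i,\tau(f)]=\tau(\partial_if),\qquad f\in\mf a.
\]
So the $D_i$ descend to a flat connection on $\sH$.

Now let $v\in R\otimes\cH$.
Only the terms $m<p$ of~\eqref{eq:L} act on $v$, and they supply precisely the summand $j=i$ missing from~\eqref{eq:H2}.
Hence
\[
\bigl(L_{-1}^{(i)}+H_i\bigr)v=\hbar\sum_{m=0}^{p-1}\sum_a\tau(f_{iam})\,(X_az^m)^{(i)}v,
\]
which is zero in $\sH$.
Under~\eqref{eq:iso}, then, $D_i$ sends the class of $v$ to that of $(\partial_i-H_i)v$.
\end{proof}

\begin{remark}\label{rem:sign}
In~\cite[\S~9]{FR} the Sugawara term is written with a minus sign.
With the local coordinates $z=x-t_i$ the chain rule requires a plus sign, and this yields exactly the Hamiltonians~\eqref{eq:H} of \S~10 of op.~cit.
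The minus sign corresponds to $z=t_i-x$.
\end{remark}

\section{Universal connections}\label{sec:universal}

\begin{proof}[Proof of Thm.~\ref{thm:main}~(3)]
By~\eqref{eq:casimir} each $\Omega^{(ij)}_{ml}$ commutes with the diagonal $\g$, hence so does $\nabla_p$.
The curvature has components
\[
F_{ik}=[\partial_i-H_i,\partial_k-H_k]=\partial_kH_i-\partial_iH_k+[H_i,H_k]\in R\otimes A.
\]
Take $M_j=U(\g_p)$ for all $j$, so that $\cH=A$.
Part (2), applied to the class of the constant section $1$, says that $F_{ik}\in R\otimes\g A$.

On the other hand, let $\mf k\subseteq\bigoplus_{j\in J}\g_p$ be the subalgebra of elements with no constant term in the slot $\infty$.
By~\eqref{eq:H} the $H_i$ lie in $R\otimes U(\mf k)$, and therefore so does $F_{ik}$.
But $\mf k$ is a complement of the diagonal $\g$, so PBW gives $A\simeq U(\g)\otimes U(\mf k)$, and thus $A=U(\mf k)\oplus\g A$.
Hence $F_{ik}=0$.
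\end{proof}

This completes the proof of Thm.~\ref{thm:main}.

\begin{remark}
Applying the counit in the slot $\infty$ gives the same statements for Reshetikhin's connection on $U(\g_p)^{\otimes n}$.
Moreover $F_{ik}$ vanishes for every $\hbar\neq0$, so its linear and quadratic parts in $\hbar$ vanish separately: $\partial_kH_i=\partial_iH_k$ and $[H_i,H_k]=0$.
For $n=3$, and without the slot $\infty$, the identity $[H_1,H_2]=0$ is the classical Yang--Baxter equation of~\cite[Thm.~10.1]{FR}, which is now a corollary.
\end{remark}

\appendix

\section{Computations}\label{app:sugawara}

Put $C_{k,l}=\sum_aX_az^k\cdot X_az^l$, and note that $C_{k,l}=C_{l,k}$ if $k+l\neq0$.
The Sugawara operators are
\[
L_s=\frac\hbar2\sum_{k+l=s}C_{\min(k,l),\max(k,l)},\qquad s\in\mathbb Z,
\]
the sum being finite on each vector of $\wh M$.
Both computations below are the usual ones.

\subsection{Proof of Lem.~\ref{lem:sugawara}}\label{app:commutator}

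By smoothness we may take $F=Yz^s$.
Set $B_k=\sum_a[Y,X_a]z^k\cdot X_az^{s-1-k}$.
The first identity of~\eqref{eq:casimir} gives
\[
[Yz^s,C_{k,-1-k}]=B_{k+s}-B_k+s\kappa\,(\delta_{k,-s}+\delta_{k,s-1})\,Yz^{s-1}.
\]
Fix a vector $v$.
For $k\ll0$ one has $B_kv=0$.
For $k\gg0$, exchanging the two factors and using the second identity of~\eqref{eq:casimir} gives $B_kv=2h^\vee Yz^{s-1}v$; there is no central term, as $([Y,X_a]\mid X_a)=0$.
The sum over $k$ therefore telescopes, and
\[
[Yz^s,L_{-1}]v=\tfrac\hbar2\,(2sh^\vee+2s\kappa)\,Yz^{s-1}v=sYz^{s-1}v.
\]
This is the assertion.\qed

\subsection{Eigenvalues on the cyclic vector}

The only item of~\cite[Thm.~1]{FR} not covered in \S~\ref{sec:setup} is that $w\in\wh W$ is an eigenvector of $L_s$ for $s\geq p-1$.
It is not used above.
The terms with $\max(k,l)\geq p$ kill $w$, and the others have $0\leq k,l<p$.
For each positive root $\alpha$ choose root vectors with $(E_\alpha\mid E_{-\alpha})=1$.
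Then $E_\alpha z^lw=0$ and $E_\alpha z^kE_{-\alpha}z^lw=\delta_{s,p-1}(\alpha\mid\lambda_{p-1})w$, while the Cartan part of $C_{k,l}$ acts by $(\lambda_k\mid\lambda_l)$.
With $\rho$ the half-sum of the positive roots, this gives
\[
L_sw=\frac\hbar2\Biggl(\,\sum_{k=s-p+1}^{p-1}(\lambda_k\mid\lambda_{s-k})+2p\,\delta_{s,p-1}(\rho\mid\lambda_{p-1})\Biggr)w.
\]

\section{Universal flatness by residues}\label{app:residues}

If covacua are not wanted, the flatness of~\eqref{eq:H2} follows from the residue theorem alone, with infinity treated like the other points.
Obtaining classical $r$-matrices from residues on a curve is an idea of Cherednik~\cite{Che}, cf.~\cite{BG}.

Fix a configuration, put $t_\infty=\infty$, and consider the $\g\otimes A$-valued rational functions
\[
\Phi_i=\sum_a\sum_{m=0}^{p-1}f_{iam}\otimes(X_az^m)^{(i)},\qquad
\Phi_\infty=-\sum_a\sum_{m=1}^{p-1}X_ax^{m-1}\otimes(X_az^m)^{(\infty)}.
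\]
Brackets and pairings are taken in $\g$, multiplying the coefficients in $A$; those of distinct $\Phi_j$ commute.
If $f$ is a $\g$-valued function which is regular at $t_j$, and vanishes there when $j=\infty$, then $\Res_{t_j}(\Phi_j\mid f)\,\dd x=(\tau_jf)^{(j)}$.
In particular this residue is a Lie-algebra morphism in $f$.
So for distinct $i,j,k\in J$, the elements $r_{ij}=\Res_{t_j}(\Phi_j\mid\Phi_i)\,\dd x$ satisfy
\[
[r_{ij},r_{kj}]=\Res_{t_j}\bigl(\Phi_j\mid[\Phi_i,\Phi_k]\bigr)\,\dd x,
\]
and~\eqref{eq:H2} reads $H_i=\hbar\sum_{j\neq i}r_{ij}$ for $i\in J'$.

Each of these two 1-forms is cyclically symmetric in its indices.
It has poles only at the corresponding points, since it is $O(x^{-2})\,\dd x$ when all of them are finite.
The residue theorem gives
\[
r_{ij}+r_{ji}=0,\qquad[r_{ij},r_{kj}]+[r_{ki},r_{ji}]+[r_{jk},r_{ik}]=0.
\]
Let $i\neq k$ lie in $J'$.
By the first identity, $\hbar^{-2}[H_i,H_k]$ is the sum over $j\neq i,k$ of the left-hand side of the second, so it vanishes.
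Finally $r_{ik}=-r_{ki}$ depends only on $t_i-t_k$, whence $\partial_kH_i=\hbar\,\partial_kr_{ik}=\hbar\,\partial_ir_{ki}=\partial_iH_k$.\qed

\end{document}
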